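\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{theorem}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rem}{\par\medskip\noindent{\bf Remark.}}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}}{\hbox{}\hfill $\Box$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ssp}{\mathfrak{sp}}

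\begin{document}

\title{A converse to Elashvili's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\q$ be a finite-dimensional complex Lie algebra. If $\q$ is reductive, then every
coadjoint stabilizer has the same index as $\q$. This was conjectured by Elashvili and is now a
theorem. We ask which other Lie algebras have this property. When the radical is abelian
we give the complete answer: the only new indecomposable examples are $\ssl_n\ltimes\C^n$,
$\so_n\ltimes\C^n$ and $\ssp_{2n}\ltimes\C^{2n}$. For an arbitrary radical we prove two things.
A Levi subalgebra can act on the centre of the radical only as in these examples, and each of its
simple factors of exceptional type must split off as a direct summand. It follows that the property
characterizes semisimplicity among the perfect Lie algebras with exceptional Levi factors, and among
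the perfect quadratic Lie algebras with no Levi factor $\ssl_2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\q$ be a finite-dimensional Lie algebra over $\C$. Each $f\in\q^*$ gives an alternating
form $B_f(x,y)=f([x,y])$ on $\q$. Its radical $\q^f$ is the stabilizer of $f$ in the coadjoint
representation. The least value of $\dim\q^f$ is the index $\ind\q$, and $f$ is called regular
if it attains this value. Vinberg observed that
$$\ind \q^f\geq \ind\q \quad\text{for all } f\in\q^*$$
(see \cite{pan03}, 1.6, 1.7). We say that $\q$ has {\em property} (E) if equality holds for
every $f$. In a reductive Lie algebra the stabilizers are the centralizers of elements, and
the index is the rank. So Elashvili's conjecture is the following statement.

\begin{thm}[Elashvili's conjecture]\label{thm:ela}
Reductive Lie algebras have property {\rm (E)}.
\end{thm}

Panyushev \cite{pan03} proved this for several classes of nilpotent elements, and Yakimova
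\cite{yak} for the classical types. De Graaf \cite{deg} verified the exceptional types by computer.
Later Charbonnel and Moreau \cite{cm} gave a proof that needs computation in only a few cases.
The conjecture is of interest in Hamiltonian mechanics: by Bolsinov's criterion \cite{bol}, the
equality at $f$ decides whether the shifts of the invariants give a completely integrable
system on the orbit of $f$.\par
Property (E) makes sense for any Lie algebra, so one would like to know how much it has to do
with reductivity. Panyushev and Yakimova \cite{py} posed the general problem of when Vinberg's
inequality is an equality, and showed by an example that (E) can fail. The matter is taken up
again in \cite{pan26}. We know of no earlier classification of non-reductive Lie algebras with
property (E). In this paper we show that, once a semisimple subalgebra acts on the radical, the
property becomes very restrictive.\par
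By a {\em classical block} we mean one of the semidirect products
$$\ssl(V)\ltimes V \ \ (\dim V\geq 2),\qquad \so(V)\ltimes V \ \ (\dim V\geq 3),\qquad
\ssp(V)\ltimes V \ \ (\dim V\geq 2),$$
where $V$ is an abelian ideal. Our first result settles the case of an abelian radical.

\begin{thm}\label{thm:ab}
A Lie algebra with abelian radical has property {\rm (E)} if and only if it is a direct sum of a
reductive Lie algebra and classical blocks.
\end{thm}

The next two results assume nothing about the radical. The Lie algebra need not be algebraic.

\begin{thm}\label{thm:centre}
Let $\q$ have property {\rm (E)}. Let $\mf{l}$ be a Levi subalgebra of $\q$, and $Z$ the centre
of the radical. Then $\mf{l}\ltimes Z$ is a direct sum of a reductive Lie algebra and classical
blocks.
\end{thm}

\begin{thm}\label{thm:exc}
Let $\q$ have property {\rm (E)}. Then every simple ideal of exceptional type of a Levi subalgebra
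of $\q$ is a direct summand of $\q$.
\end{thm}

Thus the classical Lie algebras have nontrivial extensions that satisfy Elashvili's conjecture,
whereas the exceptional ones have none at all.\par
A Lie algebra is called quadratic if it has a nondegenerate invariant symmetric form. For these the
stabilizers are again centralizers, so that (E) is Elashvili's statement in its original form. We
obtain the following converse to Theorem \ref{thm:ela}.

\begin{cor}\label{cor:conv}
Let $\q=[\q,\q]$ and let $\mf{l}$ be a Levi subalgebra. Suppose either that all simple ideals of
$\mf{l}$ are of exceptional type, or that $\q$ is quadratic and no simple ideal of $\mf{l}$ is
isomorphic to $\ssl_2$. Then $\q$ has property {\rm (E)} if and only if it is semisimple.
\end{cor}

These results fall short of a list of all Lie algebras with property (E). We do not treat
solvable Lie algebras. For a classical Levi factor acting on a non-abelian radical we have only the
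necessary condition of Theorem \ref{thm:centre}. Examples of that kind exist, and we give two
families of them.\par
Section \ref{sec:prelim} collects some inequalities for the index. In Section \ref{sec:centre}
we prove Theorem \ref{thm:centre} and apply it to quadratic Lie algebras. In Section
\ref{sec:blocks} we calculate the index of all stabilizers in the classical blocks, which completes
the proof of Theorem \ref{thm:ab}. Section \ref{sec:exc} contains a quantitative form of Theorem
\ref{thm:exc}. Theorem \ref{thm:ela} is used only to prove that an algebra has property (E),
never to prove that it does not.

\section{Preliminaries on the index}\label{sec:prelim}

The material in this section is standard in substance (cf. \cite{pan03}, \cite{rais}). We include
proofs because we need it for non-algebraic Lie algebras as well.\par
Let $B$ be an alternating form on a vector space $E$. All maximal isotropic subspaces have
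dimension $i(B)=\dim E-\frac12\rank B$. For a Lie algebra $\q$ we put
$$b(\q)=\min_{f\in\q^*} i(B_f)=\tfrac12(\dim\q+\ind\q).$$
The minimum is attained precisely at the regular $f$, which form a dense open set. We define the
{\em defect} of $f$ by $d(\q,f)=\ind\q^f-\ind\q$. Since $\rank B_f=\dim\q-\dim\q^f$, we have
\begin{equation}\label{eq:defect}
d(\q,f)=2b(\q^f)+\rank B_f-2b(\q).
\end{equation}
If $\kk$ is an ideal of $\q$, we regard $(\q/\kk)^*$ as a subspace of $\q^*$. For $f$ in this
subspace, $\q^f$ is the preimage of $(\q/\kk)^f$. For a reductive Lie algebra $\m$ we write
$N(\m)$ for the number of positive roots. Then $b(\m)=N(\m)+\rank\m$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item {\rm (Vinberg)} The defect $d(\q,f)$ is non-negative. It is also even.
\item If $\mf{a}\subset\q$ is a subalgebra, then $b(\mf{a})\leq b(\q)$. If $\mf{a}$ has
codimension $1$, then $\ind\mf{a}=\ind\q\pm1$.
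\item If $\mf{z}$ is a $1$-dimensional central ideal, then $\ind\q\leq\ind(\q/\mf{z})+1$.
\end{enumerate}
\end{lem}

\begin{pf}
Let $C$ be a complement to $\q^f$, and let $g\in\q^*$ restrict to a regular element of
$(\q^f)^*$. For small $c$ the form $B_{f+cg}$ is nondegenerate on $C$, and its Schur complement on
$\q^f$ is $cB_g+O(c^2)$. So for small $c\neq0$ the radical of $B_{f+cg}$ has dimension at most
$\ind\q^f$. The defect is even because alternating forms have even rank.\par
For the second part take a regular $f$ whose restriction to $\mf{a}$ is regular. A subspace of
$\mf{a}$ that is isotropic for the restricted form is isotropic for $B_f$. Moreover, restriction to
a hyperplane lowers the rank by $0$ or $2$. For the third part take a regular element of
$(\q/\mf{z})^*$.
\end{pf}

Defects are additive for direct sums. Hence a direct sum has property (E) if and only if each
summand has it.\par
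Let $\kk$ be an ideal of $\q$, so that $\q$ acts on $\kk^*$. For $\zeta\in\kk^*$ we let
$\h(\zeta)\subset\q/\kk$ be the image of the stabilizer
$$E_\zeta=\{y\in\q\mid\zeta([y,\kk])=0\}.$$
It is a subalgebra. The class of $y\in\q$ lies in $\h(\zeta)$ if and only if
$y\cdot\zeta\in\kk\cdot\zeta$.

\begin{lem}\label{lem:ideal}
If $\zeta\in\kk^*$ is regular, then $b(\q)\leq b(\kk)+b(\h(\zeta))\leq b(\kk)+b(\q/\kk)$.
\end{lem}

\begin{pf}
Let $f\in\q^*$ extend $\zeta$. Then $E_\zeta$ is the orthogonal of $\kk$ for $B_f$, and
$E_\zeta\cap\kk=\kk^\zeta$. So $B_f$ induces a form $\bar B_f$ on
$E_\zeta/\kk^\zeta=\h(\zeta)$. Split off a complement to $\kk^\zeta$ in $\kk$, on which $B_f$ is
nondegenerate. In its orthogonal, any maximal isotropic subspace containing $\kk^\zeta$ lies in
$E_\zeta$. This shows that
$$i(B_f)=i(B_\zeta)+i(\bar B_f).$$
Now let $\eta\in(\q/\kk)^*$ have regular restriction to $\h(\zeta)$. If we replace $f$ by
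$f+c\eta$, then $\bar B_f$ is replaced by $\bar B_f+cB_\eta$. For large $c$ this has rank at least
that of $B_\eta$ on $\h(\zeta)$. This gives the first inequality. The second follows from Lemma
\ref{lem:basic}.
\end{pf}

Let $V$ be a module for a Lie algebra $\mf{a}$. For $\nu\in V^*$ we write $\mf{a}_\nu$ for the
stabilizer of $\nu$, and $(\mf{a}\nu)^\perp\subset V$ for the annihilator of $\mf{a}\nu$.

\begin{lem}[Ra\"{\i}s]\label{lem:rais}
Let $f=(\eta,\nu)\in(\mf{a}\ltimes V)^*$, and let $\bar\eta$ be the restriction of $\eta$ to
$\mf{a}_\nu$. There is an exact sequence of Lie algebras
$$0\to(\mf{a}\nu)^\perp\to(\mf{a}\ltimes V)^f\to(\mf{a}_\nu)^{\bar\eta}\to0.$$
Consequently $\ind(\mf{a}\ltimes V)\leq\dim V-\dim\mf{a}\nu+\ind\mf{a}_\nu$ for all $\nu$, with
equality for generic $\nu$.
\end{lem}

\begin{pf}
A pair $(y,v)$ stabilizes $f$ if and only if $y\in\mf{a}_\nu$ and $\eta([y,y'])=\nu(y'v)$ for all
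$y'\in\mf{a}$. For a given $y\in\mf{a}_\nu$, such a $v$ exists if and only if
$\eta([y,\mf{a}_\nu])=0$. It is then unique modulo $(\mf{a}\nu)^\perp$.
\end{pf}

\begin{rem}
Question 1 of \cite{pan26} asks whether $d(\q,f)=0$ whenever $\q^f$ has a complementary
subalgebra. The answer is no. Let $\mf{b}$ be a Borel subalgebra of $\ssl_2$, and
$\q=\mf{b}\ltimes\C^2$. Then $\ind\q=0$ by Lemma \ref{lem:rais}. For a regular $f\in\mf{b}^*$ we
have $\q^f=\C^2$, which has index $2$ and is complementary to $\mf{b}$.
\end{rem}

\section{The centre of the radical}\label{sec:centre}

In this section we prove Theorem \ref{thm:centre}. The idea is to compare a regular element of
a semisimple quotient of $\q$ with a subregular one. This produces an element that acts on $Z$ with
rank $2$, and then we can use the following theorem of Kostant (\cite{katz}, Theorem 1.2).
{\em A semisimple Lie subalgebra of $\gl(V)$ that acts irreducibly and contains
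$\mathrm{diag}(1,0,\ldots,0,-1)$ is equal to $\ssl(V)$, $\so(V)$ or $\ssp(V)$.}\par
Let $\m$ be semisimple, with Cartan subalgebra $\mf{t}$. For a root $\alpha$ we let
$(e_{-\alpha},h_\alpha,e_\alpha)$ be the corresponding $\ssl_2$-triple, and we set
$\m_\alpha=\C e_{-\alpha}\oplus\mf{t}\oplus\C e_\alpha$.

\begin{lem}\label{lem:rank2}
Let $V$ be a faithful $\m$-module. Suppose that, for every root $\alpha$, a generic element of
$V^*$ has nonzero stabilizer in $\m_\alpha$. Then $\m\ltimes V$ is a direct sum of an abelian Lie
algebra and classical blocks.
\end{lem}

\begin{pf}
Fix $\alpha$. We claim that there is an $x\in\mf{t}$ with $\alpha(x)\neq0$ that has rank at most
$2$ on $V$. Let $M_\alpha\subset\mathrm{GL}(V^*)$ be the connected group with Lie algebra
$\m_\alpha$. A stabilizer in $\m_\alpha$ is an algebraic Lie algebra. So if it is nonzero, then it
contains a conjugate of $e_\alpha$ or of a nonzero element of $\mf{t}$. Only finitely many
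subspaces of $V^*$ are kernels of elements of $\mf{t}$. Hence $M_\alpha\cdot\ker x$ is dense in
$V^*$, either for $x=e_\alpha$ or for some nonzero $x\in\mf{t}$.\par
In the first case $\ker x$ is stable under a Borel subgroup of $M_\alpha$, which has codimension
$1$. So $e_\alpha$ has rank $1$, and therefore $h_\alpha$ has rank $2$. In the second case $\ker x$
is stable under a maximal torus, which has codimension $2$. So $x$ has rank at most $2$. If
$\alpha(x)=0$, then $\ker x$ is $M_\alpha$-stable, hence equal to $V^*$, contrary to faithfulness.
The claim follows.\par
Write $V$ as a direct sum of simple modules $V_j$. The element $x$ is semisimple, and has trace
zero on each $V_j$. So it acts nontrivially on exactly one $V_j$, and there it is a multiple of
$\mathrm{diag}(1,0,\ldots,0,-1)$. Now $x$ has a nonzero component in the simple ideal of $\m$ to
which $\alpha$ belongs. The kernel of a representation is an ideal, so this simple ideal acts
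trivially on all the other summands.\par
Thus each simple ideal of $\m$ acts nontrivially on exactly one summand. Hence $\m=\bigoplus\m_j$,
where $j$ runs over the nontrivial summands, and $\m_j$ acts faithfully on $V_j$ and trivially on
the others. Taking for $\alpha$ a root of $\m_j$, we see that Kostant's theorem applies to
$\m_j\subset\gl(V_j)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:centre}]
Let $\kk$ be the centralizer of $Z$ in $\q$. It is an ideal containing the radical. So $\m=\q/\kk$
is semisimple, and it acts faithfully on $Z$. It is enough to check that $Z$ satisfies the
hypothesis of Lemma \ref{lem:rank2}. Put $N=N(\m)$.\par
Let $f\in\m^*$ be regular. Then $\kk\subset\q^f$ and $\rank B_f=2N$. Since $d(\q,f)=0$, formula
(\ref{eq:defect}) and Lemma \ref{lem:basic} give
$$b(\q)=b(\q^f)+N\geq b(\kk)+N.$$
Now let $\alpha$ be a root, and choose $g\in\m^*$ with $\m^g=\m_\alpha$. Then $\rank B_g=2N-2$.
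Since $d(\q,g)\geq0$, we get
$$b(\q^g)\geq b(\q)-N+1\geq b(\kk)+1.$$
Apply Lemma \ref{lem:ideal} to the ideal $\kk$ of $\q^g$, whose quotient is $\m_\alpha$. It shows
that $\h(\zeta)\subset\m_\alpha$ is nonzero for every regular $\zeta\in\kk^*$. But $\h(\zeta)$
stabilizes the restriction of $\zeta$ to $Z$, and these restrictions form a dense open subset of
$Z^*$.
\end{pf}

\begin{prop}\label{prop:quad}
Let $\q$ be quadratic with property {\rm (E)}, and let $\s$ be a simple ideal of a Levi
subalgebra. If $\s\not\cong\ssl_2$, then $\s$ is a direct summand of $\q$.
\end{prop}

\begin{pf}
Let $\kk$ be the kernel of the projection $\q\to\s$. Its orthogonal $\kk^\perp$ is an ideal, and
as a $\q$-module it is isomorphic to $(\q/\kk)^*$. So it centralizes $\kk$, and it is the adjoint
module for $\s$. In particular it is a minimal ideal.\par
If $\kk^\perp\cap\kk=0$, then $\kk^\perp$ is a simple ideal of $\q$. It lies in every Levi
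subalgebra, so it equals $\s$. Otherwise $\kk^\perp\subset\kk$. Then $\kk^\perp$ is abelian, and it
lies in the centre of the radical. By Theorem \ref{thm:centre}, the adjoint module of $\s$ is the
natural module of a classical block. This happens only for $\so_3\cong\ssl_2$.
\end{pf}

In particular, for $\s$ simple of rank at least $2$ and $n\geq2$, the truncated current algebra
$\s\otimes\C[t]/(t^n)$ does not have property (E).

\begin{rem}
The exception for $\ssl_2$ is needed. Let $R=\C[t]/(t^n)$ and $\q=\ssl_2\otimes R$. This is perfect
and quadratic, and we check that it has property (E). Write an element as $t^jy$, with
$y\notin t\q$ and $0\leq j\leq n$. Its centralizer is $\mf{c}=Ry+t^{n-j}\q$, of dimension $n+2j$.
So $\ind\q=n$. For $j>0$ choose $w\in\q$ with $[y,w]\notin t\q$, and $f\in\mf{c}^*$ not vanishing
on $t^{n-1}[y,w]$. The subspace $Ry$ is isotropic for $B_f$, and its pairing with $t^{n-j}Rw$ has
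rank $j$. Hence $\rank B_f\geq2j$, and $\ind\mf{c}\leq n$.
\end{rem}

\section{Stabilizers in the classical blocks}\label{sec:blocks}

In this section we show that the classical blocks have property (E). By Lemma \ref{lem:basic} we
only need upper bounds for the index of a stabilizer. We identify a classical Lie algebra $\s$ with
its dual by the trace form, and write $\s_x$ for the centralizer of $x$. A subscript $x$ on $\End$
or $\Hom$ denotes the maps that commute with $x$.

\begin{prop}\label{prop:aff}
Every stabilizer in $\gl(V)\ltimes V$ has index $0$. Every stabilizer in $\ssl(V)\ltimes V$ has
index $1$.
\end{prop}

\begin{pf}
We prove the first statement by induction on $n=\dim V$, the case $n=0$ being trivial. Let
$f=(x,\nu)$. If $\nu\neq0$, then $\gl(V)\nu=V^*$ and $\gl(V)_\nu\cong\gl_{n-1}\ltimes\C^{n-1}$. So
we conclude by Lemma \ref{lem:rais} and induction.\par
If $\nu=0$, then the stabilizer is $\End_x(V)\ltimes V$. Let $R=\C[t]/(\mu)$, where $\mu$ is the
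minimal polynomial of $x$. Then $M=V^*$ is an $R$-module, and transposition identifies the Lie
algebra $\End_x(V)$, acting on $V^*$, with $\End_R(M)$. Write $M=R\nu_1\oplus M'$ with
$R\nu_1\cong R$. We have $\End_R(M)\nu_1=M$, and the stabilizer of $\nu_1$ is
$$\Hom_R(M',M)=\End_R(M')\ltimes\Hom_R(M',R).$$
Since $R$ is a Frobenius algebra, $\Hom_R(M',R)\cong(M')^*$ as modules for $\End_R(M')$. So this is
a stabilizer in $\gl(V')\ltimes V'$ for $V'=(M')^*$, and it has index $0$ by induction. Now apply
Lemma \ref{lem:rais} with $\nu_1$.\par
For the second statement, note that $\q'=\ssl(V)\ltimes V$ is a hyperplane in
$\q=\gl(V)\ltimes V$. Let $f\in\q^*$ have restriction $f'$. If $\q^f\subset\q'$, then $\q^f$ has
codimension $1$ in $(\q')^{f'}$. Otherwise $(\q')^{f'}=\q^f\cap\q'$ has codimension $1$ in $\q^f$.
In both cases $\ind(\q')^{f'}=1$ by Lemma \ref{lem:basic}.
\end{pf}

Taking $f=0$ we see that $\ssl(V)\ltimes V$ itself has index $1$, so it has property (E).\par
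For the rest of this section $V$ is a space of dimension $n\geq0$ with a nondegenerate form
$(\,,)$, which is symmetric or alternating. We let $\s(V)$ be $\so(V)$ or $\ssp(V)$ accordingly,
and we identify $V^*$ with $V$.

\begin{lem}\label{lem:cent}
For every $x\in\s(V)$ we have $\ind(\s(V)_x\ltimes V)\leq\lceil n/2\rceil$.
\end{lem}

\begin{pf}
We use induction on $n$. Decompose $V$ into generalized eigenspaces of $x$. Then
$\s(V)_x\ltimes V$ is a direct sum. The eigenvalue $0$ contributes an algebra of the same kind,
with $x$ nilpotent. Each pair of nonzero eigenvalues $\pm a$ contributes
$\End_x(U)\ltimes(U\oplus U^*)$, where $U$ is the generalized eigenspace for $a$.\par
Consider a summand of the latter kind. Let $m$ be the nilpotency order of $x-a$ on $U$, and choose
$u\in U$, $u^*\in U^*$ with $u^*((x-a)^{m-1}u)\neq0$. Then $U=\C[x]u\oplus U'$, where $U'$ is the
annihilator of $\C[x]u^*$. The stabilizer of $(u,u^*)$ is $\End_x(U')$. It has codimension
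$m+2\dim U'$, and index $\dim U'$ by Theorem \ref{thm:ela}. By Lemma \ref{lem:rais} the index of
the summand is at most
$$2\dim U-(m+2\dim U')+\dim U'=\dim U.$$
So we may assume that $x$ is nilpotent and $n>0$. Let $m$ be the nilpotency order of $x$. The form
$(x^{m-1}u,v)$ is either symmetric or alternating, and we treat these two cases separately.\par
Suppose that it is symmetric. This means that $m$ is odd in the orthogonal case, and even in the
symplectic case. Choose $v$ with $(x^{m-1}v,v)\neq0$. Then $V_1=\C[x]v$ is nondegenerate of
dimension $m$. With $V'=V_1^\perp$ we have, as vector spaces,
$$\s(V)_x\cong\s(V_1)_x\oplus\Hom_x(V_1,V')\oplus\s(V')_x.$$
The first summand consists of the odd polynomials in $x$, and has dimension $\lfloor m/2\rfloor$.
The second has dimension $n-m$. The third is the stabilizer of $v$, and has index
$\lfloor(n-m)/2\rfloor$ by Theorem \ref{thm:ela}. So Lemma \ref{lem:rais} gives
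$$\ind(\s(V)_x\ltimes V)\leq\lceil m/2\rceil+\lfloor(n-m)/2\rfloor=\lceil n/2\rceil.$$
Now suppose that it is alternating. Then the Jordan blocks of size $m$ occur in pairs, and we can
split off one pair as an orthogonal summand (\cite{colmcg}, Chapter 5). Explicitly, let
$R=\C[t]/(t^m)$, and let $\kappa:R\to\C$ be the coefficient of $t^{m-1}$. Then
$V=(R\otimes\C^2)\oplus V''$, where $x$ acts on the first summand as $t$, and the form there is
$$(p\otimes u,q\otimes v)=\kappa\big(p(t)q(-t)\big)\det(u,v).$$
The centralizer of $x$ in $\s(R\otimes\C^2)$ is
$(R_{\rm even}\otimes\ssl_2)\oplus(R_{\rm odd}\otimes1)$. Let $\tau=1\otimes\mathrm{diag}(1,-1)$,
and let $W$, $W'$ be its eigenspaces in $V$ for $1$, $-1$. Under $\ad\tau$ the algebra $\s(V)_x$
decomposes into eigenspaces $\s_i$, with
$$\s_0=R\oplus\s(V'')_x,\qquad \s_1\cong\Hom_x(V'',W),\qquad \s_{-1}\cong\Hom_x(W,V''),\qquad
\s_{\pm2}\cong R_{\rm even}.$$
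Here the summand $R$ is identified with $\End_x(W)$, and it is central in $\s_0$.\par
Let $\varphi\in R^*$ be nonzero on $t^{m-1}$ and on the highest nonzero even power of $t$. Extend it
by zero to $\s(V'')_x$, to the $\s_i$ with $i\neq0$, and to $V$. The pairing of $\s_1$ with
$\s_{-1}$ given by $B_\varphi$ is $(A,A')\mapsto\varphi(AA')$. It is perfect, because $W\cong R$,
$V''$ is an $R$-module, and $\varphi$ is a Frobenius form on $R$. The pairing of $\s_2$ with
$\s_{-2}$ is $(p,q)\mapsto\varphi(pq)$, which is perfect as well. Hence the stabilizer of $\varphi$
in $\s(V)_x\ltimes V$ is
$$\s_0\ltimes V=\big(R\ltimes(W\oplus W')\big)\oplus\big(\s(V'')_x\ltimes V''\big).$$
The first summand has index at most $m$ by Lemma \ref{lem:rais}. The second has index at most
$\lceil(n-2m)/2\rceil$ by induction. Now Vinberg's inequality finishes the proof.
\end{pf}

\begin{prop}\label{prop:eucl}
The algebra $\q=\s(V)\ltimes V$ and all its stabilizers have index $\lceil n/2\rceil$.
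\end{prop}

\begin{pf}
Write $\s=\s(V)$. We show that $\ind\q=\lceil n/2\rceil$, and by induction on $n$ that
$\ind\q^f\leq\lceil n/2\rceil$ for all $f=(x,\nu)$. For $\nu=0$ the latter is Lemma \ref{lem:cent}.
So let $\nu\neq0$. We write $\bar x$ for the restriction of $x\in\s^*$ to $\s_\nu$.\par
In the orthogonal case $(\s\nu)^\perp=\C\nu$, and this is central in $\q^f$. By Lemmas
\ref{lem:basic} and \ref{lem:rais} we get $\ind\q^f\leq1+\ind(\s_\nu)^{\bar x}$. If
$(\nu,\nu)\neq0$, then $\s_\nu=\so_{n-1}$. Otherwise $\s_\nu=\so_{n-2}\ltimes\C^{n-2}$. Using Theorem
\ref{thm:ela} in the first case and induction in the second, we find
$\ind(\s_\nu)^{\bar x}=\lceil n/2\rceil-1$. Also $\ind\q=1+\ind\so_{n-1}=\lceil n/2\rceil$, by Lemma
\ref{lem:rais}.\par
In the symplectic case $\s\nu=V$. So $\q^f\cong(\s_\nu)^{\bar x}$ and $\ind\q=\ind\s_\nu$. Here
$\s_\nu=\ssp(V')\ltimes(V'\oplus\C z)$, where $\dim V'=n-2$ and $V'\oplus\C z$ is a Heisenberg
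algebra with centre $\C z$. If $\bar x(z)=0$, then $(\s_\nu)^{\bar x}$ is a central extension by
$\C z$ of a stabilizer in $\ssp(V')\ltimes V'$. So it has index at most $n/2$, by induction. If
$\bar x(z)\neq0$, then after conjugating by the Heisenberg group we may assume that $\bar x$
vanishes on $V'$. Then $(\s_\nu)^{\bar x}$ is the direct sum of $\C z$ and a centralizer in
$\ssp(V')$. It has index $n/2$ by Theorem \ref{thm:ela}. For generic $\bar x$ it also has dimension
$n/2$, whence $\ind\s_\nu=n/2$.
\end{pf}

The last paragraph also shows that the Jacobi algebras $\ssp(V')\ltimes(V'\oplus\C z)$ have
property (E). For $V'\neq0$ their radical is not abelian.

\begin{pf}[Proof of Theorem \ref{thm:ab}]
If the radical is abelian, then it is its own centre. So the condition is necessary by Theorem
\ref{thm:centre}. It is sufficient by Theorem \ref{thm:ela} and Propositions \ref{prop:aff} and
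\ref{prop:eucl}.
\end{pf}

\section{Levi factors of exceptional type}\label{sec:exc}

Theorem \ref{thm:centre} says nothing when the Levi subalgebra acts trivially on the centre of the
radical, as it does for a Heisenberg radical. Then the defect may vanish on the dual of every
semisimple quotient of $\q$, and we have to look at other linear forms.\par
For $\s$ simple of exceptional type, let $m(\s)$ be the least codimension of a proper subalgebra,
and put $c(\s)=m(\s)-2\rank\s$. The maximal subalgebras of $\s$ are parabolic or reductive in $\s$,
and from their classification \cite{dyn} we get the following values.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
type of $\s$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\
\hline
$m(\s)$ & $5$ & $15$ & $16$ & $27$ & $57$\\
$c(\s)$ & $1$ & $7$ & $4$ & $13$ & $41$\\
\hline
\end{tabular}
\end{center}

The index of a parabolic subalgebra is at most $\rank\s$ (Tauvel and Yu \cite{ty}). The same holds
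for a subalgebra that is reductive in $\s$. So by Lemma \ref{lem:basic}, every proper subalgebra
$\h\subset\s$ satisfies
\begin{equation}\label{eq:proper}
2b(\h)\leq\dim\s-m(\s)+\rank\s=2N(\s)-c(\s).
\end{equation}
The first part of the next lemma is essentially contained in \cite{pan26}, Sections 2 and 3.

\begin{lem}\label{lem:sub}
Let $\m$ be reductive, with centre of dimension at most $1$. Let $\h\subset\m$ be a subalgebra that
contains no nonzero ideal of $\m$. Then $b(\h)\leq N(\m)$. If $\m$ has a simple ideal $\s$ of
exceptional type, then $2b(\h)\leq2N(\m)-c(\s)$.
\end{lem}

\begin{pf}
The projection of $\h$ to $[\m,\m]$ is injective. If its image contains a simple ideal, then the
preimage of that ideal in $\h$ is perfect, so it is the ideal itself. This is excluded. Hence we may
assume that $\m$ is semisimple.\par
For the first inequality we may replace $\h$ by its algebraic hull. Indeed, the hull has the same
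derived algebra, so it contains no simple ideal of $\m$ either. Let $H\subset M$ be the
corresponding connected groups, with $M$ adjoint. The action of $M$ on $M/H$ has finite kernel. For
a torus the generic stabilizer is the kernel of the action. So there is a Cartan subalgebra
$\mf{t}$ with $\mf{t}\cap\h=0$. Choose $f\in\m^*$ with $\m^f=\mf{t}$. The algebra $\h$ contains a
subspace $I$ of dimension $b(\h)$ that is isotropic for $B_f$, and then $I\oplus\mf{t}$ is isotropic
too. Hence $b(\h)+\rank\m\leq N(\m)+\rank\m$.\par
For the second inequality write $\m=\s\oplus\m'$, and let $\h_\s$ be the projection of $\h$ to
$\s$. If $\h_\s\neq\s$, then Lemma \ref{lem:ideal}, the first inequality and (\ref{eq:proper}) give
$$2b(\h)\leq2b(\h\cap\m')+2b(\h_\s)\leq2N(\m')+2N(\s)-c(\s).$$
Suppose that $\h_\s=\s$. Then $\h\cap\s$ is an ideal of $\s$, so it is zero. Thus $\h$ is isomorphic
to its projection $\h'\subset\m'$. Let $\mf{a}$ be the largest ideal of $\m'$ contained in $\h'$.
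Write $\m'=\mf{a}\oplus\m_1$ and $\h'=\mf{a}\oplus\h_1$, where $\h_1\subset\m_1$ contains no nonzero
ideal of $\m_1$. The kernel of the map $\mf{a}\subset\h'\cong\h\to\s$ is an ideal of $\m$ contained
in $\h$, so it is zero. Hence $\rank\mf{a}\leq\rank\s$, and
$$b(\h)=b(\mf{a})+b(\h_1)\leq N(\m')+\rank\mf{a}\leq N(\m)-N(\s)+\rank\s.$$
Finally $2N(\s)-2\rank\s\geq c(\s)$, because $2N(\s)$ is the codimension of a Cartan subalgebra.
\end{pf}

\begin{lem}\label{lem:quot}
Let $\s$ be a simple ideal of a Levi subalgebra of $\q$, and suppose that $\s$ is not an ideal of
$\q$. Then there is a surjection $\pi:\q\to\m\ltimes V$, where $\m$ is reductive with centre of
dimension at most $1$, $V$ is a faithful simple $\m$-module, and $\pi$ maps $\s$ isomorphically
onto an ideal of $\m$.
\end{lem}

\begin{pf}
Let $\mf{r}$ be the radical, and $\mf{n}=[\q,\mf{r}]$. Then $\mf{n}$ is a nilpotent ideal, and
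$\q/\mf{n}$ is reductive with $\s$ as a direct summand. By complete reducibility,
$0\neq[\s,\mf{r}]=[\s,[\s,\mf{r}]]\subset[\s,\mf{n}]$. Since $\mf{n}$ is nilpotent, it follows that
$\s$ acts nontrivially on the $\q/\mf{n}$-module $A=\mf{n}/[\mf{n},\mf{n}]$. This module is the
direct sum of the submodules $A^\s$ and $\s A$.\par
Let $V=\mf{n}/\mf{j}$ be a simple quotient of $\s A$. Then $V^\s=0$. Let $\mf{c}$ be the centralizer
of $\s$ in $\q/\mf{j}$. By complete reducibility again, $\q/\mf{j}=(\s\oplus\mf{c})\ltimes V$. We
take for $\m$ the image of $\s\oplus\mf{c}$ in $\gl(V)$. It acts irreducibly, so it is reductive,
and its centre consists of scalars.
\end{pf}

Theorem \ref{thm:exc} is a consequence of the following result, since a semisimple ideal is always
a direct summand.

\begin{thm}\label{thm:quant}
Let $\q$ be a Lie algebra, and let $\s$ be a simple ideal of exceptional type of a Levi subalgebra.
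If $\s$ is not an ideal of $\q$, then there is an $f\in\q^*$ with
$$\ind\q^f\geq\ind\q+c(\s).$$
\end{thm}

\begin{pf}
Let $\pi:\q\to\m\ltimes V$ be as in Lemma \ref{lem:quot}, and put $\kk=\pi^{-1}(V)$. Then
$\q/\kk=\m$. We regard $V^*$ as a $\q$-submodule of $\kk^*$. Its elements vanish on $[\kk,\kk]$.\par
On the set of regular $\zeta\in\kk^*$ the dimension of $\kk\cdot\zeta$ is constant. So on this set
it is a closed condition for $\h(\zeta)$ to contain a given ideal of $\m$. Let $\m_0$ be the largest
ideal of $\m$ that is contained in $\h(\zeta)$ for all regular $\zeta$. Since $\m$ has finitely many
ideals, $\m_0$ is the largest ideal of $\m$ contained in $\h(\zeta)$ for all $\zeta$ in a dense open
set $\Omega\subset\kk^*$. We distinguish two cases.

\medskip\noindent{\em Case 1: $\s\not\subset\m_0$.}
Let $\kk'\subset\q$ be the preimage of $\m_0$, and $\m'=\m/\m_0=\q/\kk'$. Choose a regular
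$\zeta'\in(\kk')^*$ whose restriction $\zeta$ to $\kk$ lies in $\Omega$. An element of $\q$ that
stabilizes $\zeta'$ also stabilizes $\zeta$, so $\h(\zeta')\subset\h(\zeta)/\m_0$. Hence
$\h(\zeta')$ contains no nonzero ideal of $\m'$. By Lemmas \ref{lem:ideal} and \ref{lem:sub},
$$2b(\q)\leq2b(\kk')+2N(\m')-c(\s).$$
Let $f\in(\m')^*$ be regular. Then $\kk'\subset\q^f$ and $\rank B_f=2N(\m')$. So
(\ref{eq:defect}) gives $d(\q,f)\geq c(\s)$.

\medskip\noindent{\em Case 2: $\s\subset\m_0$.}
Let $\zeta\in\kk^*$ be regular. For each $x\in\s$ there is a $z\in\kk$ with $\zeta([x-z,\kk])=0$. In
particular $\zeta([\s,\kk^\zeta])=0$. For $\varphi\in V^*$ we have $B_{\zeta+\varphi}=B_\zeta$ on
$\kk$. So $\zeta+\varphi$ is regular, with the same stabilizer $\kk^\zeta$. Applying the previous
remark to $\zeta+\varphi$ and subtracting, we get $\varphi([\s,\kk^\zeta])=0$. Since $\s V^*=V^*$,
this means that all of $V^*$ vanishes on $\kk^\zeta$.\par
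Therefore each $\varphi\in V^*$ can be written as $B_\zeta(y_\varphi,\cdot)$, with
$y_\varphi\in\kk$ unique modulo $\kk^\zeta$. We define an alternating form on $V^*$ by
$$\omega(\varphi,\psi)=B_\zeta(y_\varphi,y_\psi).$$
With $x$, $z$ as above, the derivation $\ad(x-z)$ of $\kk$ annihilates $\zeta$, so it preserves
$B_\zeta$. On $V^*$ it acts as $x$, because $\kk$ acts trivially there. Hence $\omega$ is
$\s$-invariant.\par
Let $\nu\in V^*$ be a highest weight vector for $\m$. We claim that $\m\nu$ is isotropic for
$\omega$. Write $\m=\s\oplus\m''$. Let $\lambda\neq0$ be the weight of $\nu$ for $\s$, and let $P$
be the corresponding weight space in $V^*$. It contains $\nu$ and $\m''\nu$. The weights of $\s\nu$
are of the form $\lambda$ or $\lambda-\alpha$, with $\alpha$ a root. Now $2\lambda$ is not zero. It
is not a root either, since a root is twice a weight only in the types $C_n$, $n\geq1$. So
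$\omega(P,P)=0$ and $\omega(\s\nu,P)=0$. Furthermore, for $x,y\in\s$ invariance gives
$$2\omega(x\nu,y\nu)=\omega([x,y]\nu,\nu)=0.$$
This proves the claim.\par
Let $\mf{u}\subset\kk$ be the annihilator of $\m\nu$. It contains $[\kk,\kk]$, so it is a
subalgebra, and it does not depend on $\zeta$. For $B_\zeta$ it is the orthogonal of the span of the
$y_\varphi$ with $\varphi\in\m\nu$. By the claim this span is isotropic. So $\mf{u}$ contains a
maximal isotropic subspace of $\kk$. Choosing $\zeta$ so that its restriction to $\mf{u}$ is regular
as well, we obtain
$$b(\mf{u})\geq b(\kk).$$
Now let $\eta\in\m^*$ have regular restriction to $\m_\nu$, and let $f\in\q^*$ be the pullback of
$(\eta,\nu)\in(\m\ltimes V)^*$. By Lemma \ref{lem:rais} we have $\mf{u}\subset\q^f$, and
$$\rank B_f=\dim\m+\dim\m\nu-\ind\m_\nu=2\dim\m-2b(\m_\nu).$$
By Lemma \ref{lem:ideal} we have $2b(\q)\leq2b(\kk)+\dim\m+\rank\m$. Substituting all this in
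(\ref{eq:defect}) gives
$$d(\q,f)\geq\dim\m-\rank\m-2b(\m_\nu)=2N(\m)-2b(\m_\nu).$$
An ideal of $\m$ that annihilates $\nu$ annihilates the simple module $V^*$, so it is zero. Hence
Lemma \ref{lem:sub} applies to $\m_\nu$, and $d(\q,f)\geq c(\s)$.
\end{pf}

Since the defect is even, it is in fact at least $2$, $8$, $4$, $14$, $42$ for $\s$ of type $G_2$,
$F_4$, $E_6$, $E_7$, $E_8$ respectively.

\begin{pf}[Proof of Corollary \ref{cor:conv}]
A semisimple Lie algebra has property (E) by Theorem \ref{thm:ela}. Conversely, suppose that $\q$
has property (E). By Theorem \ref{thm:exc} in the first case, and Proposition \ref{prop:quad} in the
second, $\q$ is the direct sum of $\mf{l}$ and its radical. As $\q=[\q,\q]$, the radical is zero.
\end{pf}

\begin{thebibliography}{99}

\bibitem{bol}
A.~V. Bolsinov.
Compatible Poisson brackets on Lie algebras and the completeness of families of functions in
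involution.
{\em Math. USSR-Izv.}, 38:69--90, 1992.

\bibitem{cm}
J.-Y. Charbonnel and A.~Moreau.
The index of centralizers of elements of reductive Lie algebras.
{\em Doc. Math.}, 15:387--421, 2010.

\bibitem{colmcg}
D.~H. Collingwood and W.~M. McGovern.
{\em Nilpotent orbits in semisimple Lie algebras}.
Van Nostrand Reinhold, New York, 1993.

\bibitem{dyn}
E.~B. Dynkin.
Semisimple subalgebras of semisimple Lie algebras.
{\em Amer. Math. Soc. Transl. (2)}, 6:111--244, 1957.

\bibitem{deg}
W.~A. de~Graaf.
Computing with nilpotent orbits in simple Lie algebras of exceptional type.
{\em LMS J. Comput. Math.}, 11:280--297, 2008.

\bibitem{katz}
N.~M. Katz.
{\em Exponential sums and differential equations}.
Annals of Mathematics Studies 124, Princeton University Press, 1990.

\bibitem{pan03}
D.~I. Panyushev.
The index of a Lie algebra, the centralizer of a nilpotent element, and the normalizer of the
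centralizer.
{\em Math. Proc. Cambridge Philos. Soc.}, 134:41--59, 2003.

\bibitem{pan26}
D.~I. Panyushev.
The index of subalgebras and strange coadjoint orbits.
Preprint, arXiv:2605.28796, 2026.

\bibitem{py}
D.~I. Panyushev and O.~S. Yakimova.
The index of representations associated with stabilisers.
{\em J. Algebra}, 302:280--304, 2006.

\bibitem{rais}
M.~Ra\"{\i}s.
L'indice des produits semi-directs $E\times_\rho\mathfrak{g}$.
{\em C. R. Acad. Sci. Paris S\'er. A}, 287:195--197, 1978.

\bibitem{ty}
P.~Tauvel and R.~W.~T. Yu.
Sur l'indice de certaines alg\`ebres de Lie.
{\em Ann. Inst. Fourier}, 54:1793--1810, 2004.

\bibitem{yak}
O.~S. Yakimova.
The index of centralizers of elements in classical Lie algebras.
{\em Funct. Anal. Appl.}, 40:42--51, 2006.

\end{thebibliography}

\end{document}
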